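\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}

\title{\large\bf A MAXIMUM PRINCIPLE FOR STOCHASTIC EVOLUTIONS ON
LAGUERRE--P\'OLYA FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

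\maketitle

\begin{abstract}
We give a short proof of the theorem of Assiotis and Li that three
martingale problems on Laguerre--P\'olya functions, coming from random
matrix dynamics, are well posed. The three problems are treated at once.
Uniqueness follows from It\^o's formula and an elementary maximum
principle for symmetric functions on $\R^n$, with no dual process and no
moment estimate. The same maximum principle gives existence, which
previously rested on scaling limits of matrix models.
\end{abstract}

\section{Introduction}

\subsection{Setting and motivation}

The scaling limit of an eigenvalue process need not be determined by the
stochastic differential equations which its particles satisfy. Assiotis
and Mirsajjadi found examples of this in \cite{AM24}. In \cite{AM26} they
followed the whole reverse characteristic polynomial instead, and derived
closed equations for its limit in three models: Brownian motion on
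$\mathrm{GL}_N(\C)$, the Rider--Valk\'o model and the Hua--Pickrell model.
Assiotis and Li \cite{AL} then proved that these equations determine the
laws of their solutions, and deduced a characterisation of the line
ensemble of Ahn \cite{Ahn}. An earlier result of the same kind, for the
Airy$_\beta$ line ensembles, is due to Huang and Zhang \cite{HZ}. The
purpose of this paper is to give a simpler proof of the main theorem of
\cite{AL}.

The equations are posed on the normalised Laguerre--P\'olya class
$\mathscr E$, which consists of the entire functions
\begin{equation}
 \label{eq:LP}
 g(z)=\ee^{-\gamma z-qz^2/2}\prod_{j=1}^\infty\ee^{y_jz}(1-y_jz),
 \qquad \gamma,y_j\in\R,\quad q\geq0,\quad\sum_jy_j^2<\infty,
\end{equation}
and on its subclass $\mathscr E_+$ of functions
$\ee^{-dz}\prod_j(1-x_jz)$ with $d,x_j\geq0$ and $\sum_jx_j<\infty$.
Convergence of entire functions always means locally uniform convergence.

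\subsection{Main result}

The three equations belong to one family. Fix $c>0$, $\beta,p\in\R$ and
$r\geq0$, and put
\begin{align*}
 (\mathcal Lg)(z)&\defeq-cz^2g''(z)+\beta zg'(z)-(pz+rz^2)g(z),\\
 \mathcal Q_g(z,w)&\defeq\frac{zw}{z-w}\bigl(g(z)g'(w)-g(w)g'(z)\bigr).
\end{align*}
The singularity at $z=w$ is removable, so $\mathcal Q_g$ is a symmetric
entire function on $\C^2$.

\begin{defn}
\label{def:solution}
A weak solution is a continuous adapted $\mathscr E$-valued process
$\bPhi$, on a filtered probability space
$(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ with the usual conditions,
for which
\[
 M_t(z)\defeq\bPhi_t(z)-\bPhi_0(z)-\int_0^t(\mathcal L\bPhi_s)(z)\,\dd s,
 \qquad z\in\C,
\]
are continuous local martingales whose complex-bilinear brackets are
\[
 [M(z),M(w)]_t=2c\int_0^t\mathcal Q_{\bPhi_s}(z,w)\,\dd s.
\]
\end{defn}

\begin{thm}
\label{thm:main}
Let $c>0$, $\beta,p\in\R$ and $r\geq0$.
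\begin{enumerate}
\item[(i)] Two weak solutions with the same initial law have the same law
on $C(\R_+;\mathscr E)$.
\item[(ii)] For each $g\in\mathscr E$ there is a weak solution with
$\bPhi_0=g$. If $g\in\mathscr E_+$, $p\geq0$ and $r=0$, there is one with
paths in $C(\R_+;\mathscr E_+)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.2]{AL}. The two equations on $\mathscr E_+$
considered there, with parameters $\theta\in\R$ and $\kappa\in\{0,1\}$,
and the Hua--Pickrell equation on $\mathscr E$, with parameters
$a,b\in\R$, are the cases
\[
 (c,\beta,p,r)=\left(\tfrac12,\tfrac\theta2,\tfrac\kappa2,0\right)
 \qquad\text{and}\qquad
 (c,\beta,p,r)=(1,-2a,2b,1).
\]

\subsection{On the proof}

We keep one idea of \cite{AL}. The products
$\prod_{j=1}^ng(\ii u_j)^{-1}$, called probes there, are bounded and
determine laws, and their drift is given by a linear differential
operator in the variables $u_j$. We redo this computation in
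Lemma~\ref{lem:ito}.

The argument of \cite{AL}, which is the only earlier uniqueness proof we
know, turns that operator into a dual process. It constructs two families
of non-colliding diffusions by means of Karlin--McGregor determinants and
Doob transforms \cite[Lemmas~3.1 and~3.2]{AL}. To justify the duality it
bounds the derivatives of the probes, differentiates the martingales
$M(z)$ in $z$, and proves moment estimates
\cite[Lemmas~2.2--2.4 and~2.6]{AL}. Repeated arguments $u_j=u_k$ are then
reached by approximation, and a Borel transition kernel is built
\cite[Section~3.4]{AL}.

Two observations make all of these steps unnecessary. First, on
\emph{symmetric} functions the operator has no singularity, and it obeys
the maximum principle on the whole of $\R^n$. This gives a resolvent
inequality in the supremum norm. Second, such an inequality is compatible
with stopping. We stop a solution when it leaves a compact set, so that
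everything in sight is bounded and smooth. The resolvent equation then
acquires an error term, but this term contains only the probe and none of
its derivatives. It is therefore at most $\E[\ee^{-\lambda\tau}]$, where
$\tau$ is the stopping time, and it disappears as the compact set grows.
We do not obtain the Feynman--Kac formula of \cite[Proposition~3.3]{AL},
which is of independent interest but is not part of the theorem.

Sections~\ref{sec:max} and~\ref{sec:unique} contain the complete proof of
uniqueness. In \cite{AL} existence is quoted from the scaling limits of
\cite[Theorems~1.4 and~1.6]{AM26}, and a reader content to do the same
may stop there. Section~\ref{sec:exist} removes this dependence too. The
operator which acts on the arguments of a probe also acts on the
reciprocal zeros of a polynomial, so existence follows from the same
maximum principle and two textbook theorems.

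The general tools are not new. Maximum principles which hold on the walls
of a Weyl chamber were used for Dunkl and Heckman--Opdam Laplacians in
\cite{Rosler,RemlingRosler}. Laplace transformation in time, followed by
induction on the number of times, is a classical route to uniqueness for
martingale problems \cite[Section~4.4]{EK}. For existence in infinite
dimensions through the positive maximum principle, checked by
approximating the maximiser, see for example \cite{LS}.

\section{State spaces and a maximum principle}
\label{sec:max}

\subsection{State-space preliminaries}

Write $\alpha_k(g)$ for the coefficient of $z^k$ in an entire function
$g$. For $g$ as in \eqref{eq:LP} we have $\alpha_1=-\gamma$ and
$2\alpha_2=\gamma^2-q-\sum_jy_j^2$. Hence
\begin{equation}
 \label{eq:R}
 R(g)\defeq\gamma^2+q+\sum_jy_j^2=2\alpha_1(g)^2-2\alpha_2(g)
\end{equation}
is continuous on $\mathscr E$. For $u\in\R$ and $z\in\C$,
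\begin{equation}
 \label{eq:bounds}
 |g(\ii u)|\geq1,\qquad
 |g(z)|\leq\exp\Bigl(R(g)^{1/2}|z|+\tfrac12R(g)|z|^2\Bigr).
\end{equation}
Both bounds are checked factor by factor in \eqref{eq:LP}, the second
using $|\ee^w(1-w)|^2=\ee^{2\Re w}(1-2\Re w+|w|^2)\leq\ee^{|w|^2}$.

\subsection{The maximum principle}

Let $f\in C^2(\R^n;\C)$ be symmetric. For $j<k$ put
\[
 D_{jk}f(\bu)\defeq
 \begin{cases}
 (u_j-u_k)^{-1}(\partial_j-\partial_k)f(\bu),&u_j\neq u_k,\\
 \frac12(\partial_j-\partial_k)^2f(\bu),&u_j=u_k.
 \end{cases}
\]
This is continuous on $\R^n$, because the $C^1$ function
$(\partial_j-\partial_k)f$ vanishes on $\{u_j=u_k\}$ by symmetry. Define
\begin{align*}
 \mathcal A_nf&\defeq\sum_{j=1}^n
   \bigl(cu_j^2\partial_j^2f+\beta u_j\partial_jf\bigr)
   +2c\sum_{j<k}u_ju_kD_{jk}f,\\
 \mathcal B_nf&\defeq\mathcal A_nf+\sum_{j=1}^n(\ii pu_j-ru_j^2)f,
\end{align*}
and set $\lambda_n=2|\beta|+2cn$. Both halves of Theorem~\ref{thm:main}
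rest on the next lemma.

\begin{lem}
\label{lem:max}
Let $f\in C^2(\R^n;\C)$ be symmetric.
\begin{enumerate}
\item[(i)] Let $I=\R$ or $I=[0,\infty)$. If $f$ is real and its
restriction to $I^n$ is maximal at $\bu$, then $\mathcal A_nf(\bu)\leq0$.
\item[(ii)] If $f$ is bounded and $\lambda\geq\lambda_n$, then
$\lambda\|f\|_\infty\leq\|(\lambda-\mathcal B_n)f\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every term of $\mathcal A_nf(\bu)$ which involves an index $j$ with
$u_j=0$ vanishes. The other coordinates are interior to $I$, so in those
coordinates $f$ has zero gradient and nonpositive Hessian. This deals
with the first sum, and with the pairs $u_j\neq u_k$. If
$u_j=u_k\neq0$, then $u_ju_k>0$ and $D_{jk}f(\bu)\leq0$.

(ii) The function $\psi(\bu)=|\bu|^2$ has $D_{jk}\psi=2$, and so
\[
 \mathcal A_n\psi=2\beta\psi+2c\Bigl(\sum_ju_j\Bigr)^2\leq\lambda\psi.
\]
For $\varepsilon>0$, let $\mathbf v$ maximise $|f|-\varepsilon\psi$ over
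$\R^n$. Multiplying $f$ by a constant of modulus one, we may assume that
$f(\mathbf v)\geq0$. Then $\mathbf v$ also maximises
$\Re f-\varepsilon\psi$. By $r\geq0$ and part (i),
\[
 \Re\,\mathcal B_nf(\mathbf v)\leq\Re\,\mathcal A_nf(\mathbf v)
 \leq\varepsilon\mathcal A_n\psi(\mathbf v)
 \leq\lambda\varepsilon\psi(\mathbf v).
\]
For every $\bu\in\R^n$ it follows that
\[
 \lambda\bigl(|f(\bu)|-\varepsilon\psi(\bu)\bigr)
 \leq\lambda\bigl(f(\mathbf v)-\varepsilon\psi(\mathbf v)\bigr)
 \leq\Re\,(\lambda-\mathcal B_n)f(\mathbf v)
 \leq\|(\lambda-\mathcal B_n)f\|_\infty.
\]
Now let $\varepsilon\downarrow0$.
\end{proof}

\section{Reciprocal probes and weak uniqueness}
\label{sec:unique}

\subsection{Bounded probes}

We use the Hua--Pickrell probes of \cite{AL} for all values of the
parameters. For $g\in\mathscr E$, $u\in\R$ and $\bu\in\R^n$, let
\[
 h_g(u)\defeq\frac1{g(\ii u)},\qquad
 H_n(g,\bu)\defeq\prod_{j=1}^nh_g(u_j).
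\]
The function $H_n$ is continuous in $g$, and smooth and symmetric in
$\bu$. By \eqref{eq:bounds} and Cauchy's estimates, $|H_n|\leq1$, and
\begin{equation}
 \label{eq:local}
 \text{each $\bu$-derivative of $H_n$ is bounded when $R(g)$ and $|\bu|$
 are bounded.}
\end{equation}

The probes $H_n(\cdot,\bu)$, $n\geq1$, $\bu\in\R^n$, generate the Borel
$\sigma$-field of $\mathscr E$. Indeed, each $\alpha_k(g)$ is a limit of
difference quotients of $1/h_g$ at zero, up to a constant factor, and $g$
is the limit of its Taylor polynomials. The probes include
$h_g(0)=1$ and are closed under products. They are closed under
conjugation since $\overline{h_g(u)}=h_g(-u)$. By the functional monotone
class theorem, their integrals determine a finite Borel measure on
$\mathscr E$.

The drift of a probe was found in the proof of
\cite[Proposition~3.3]{AL}. Below, $\mathcal B_n$ acts on the variable
$\bu$, whose coordinates may vanish or coincide.

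\begin{lem}
\label{lem:ito}
For every weak solution $\bPhi$ and every $\bu\in\R^n$, the process
\[
 H_n(\bPhi_t,\bu)-\int_0^t\mathcal B_nH_n(\bPhi_s,\bu)\,\dd s
\]
is a continuous local martingale.
\end{lem}

\begin{proof}
Write $g=\bPhi_t$ and $h=h_g$. Substituting $g(\ii u)=1/h(u)$ in the
definitions of $\mathcal L$ and $\mathcal Q$ gives
\begin{align}
 -h(u)^2(\mathcal Lg)(\ii u)
 &=cu^2\Bigl(\frac{2(h')^2}{h}-h''\Bigr)+\beta uh'+(\ii pu-ru^2)h,
 \label{eq:h-drift}\\
 h(u)^2h(v)^2\mathcal Q_g(\ii u,\ii v)
 &=uv\,\frac{h'(u)h(v)-h(u)h'(v)}{u-v}.
 \label{eq:h-bracket}
\end{align}
At $v=u$ the last expression equals $u^2(hh''-(h')^2)$. As
$|g(\ii u)|\geq1$, we may apply It\^o's formula to the holomorphic
function $\zeta\mapsto1/\zeta$. The drift of $h(u)$ is \eqref{eq:h-drift}
plus the correction
$2ch^3\mathcal Q_g(\ii u,\ii u)=2cu^2(h''-(h')^2/h)$, that is,
\[
 cu^2h''+\beta uh'+(\ii pu-ru^2)h.
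\]
The bracket of $h(u_j)$ and $h(u_k)$ has density $2c$ times
\eqref{eq:h-bracket} at $(u_j,u_k)$. Multiplied by the other $n-2$
factors of $H_n$, this is $2cu_ju_kD_{jk}H_n$, also when $u_j=u_k$. The
product rule completes the proof.
\end{proof}

\subsection{Stopped resolvents and uniqueness}

We now show that two solutions whose weighted laws agree at one time
continue to agree afterwards.

\begin{prop}
\label{prop:propagate}
Let $\bPhi$ and $\widetilde\bPhi$ be weak solutions, possibly on
different spaces, and let $s\geq0$. Let $Z$ and $\widetilde Z$ take values
in $[0,1]$ and be measurable for $\mathscr F_s$ and
$\widetilde{\mathscr F}_s$ respectively. If
\begin{equation}
 \label{eq:agree}
 \E\bigl[ZF(\bPhi_t)\bigr]
 =\widetilde\E\bigl[\widetilde ZF(\widetilde\bPhi_t)\bigr]
 \quad\text{for all bounded Borel }F
\end{equation}
holds for $t=s$, then it holds for all $t\geq s$.
\end{prop}

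\begin{proof}
Shifting the processes and filtrations in time, we may take $s=0$. Fix
$n\geq1$ and $\lambda\geq\lambda_n$, and put
\[
 \tau_K\defeq K\wedge\inf\{t:R(\bPhi_t)\geq K\},\qquad
 U_K(\bu)\defeq
 \E\Bigl[Z\int_0^{\tau_K}\ee^{-\lambda t}H_n(\bPhi_t,\bu)\,\dd t\Bigr].
\]
Continuity of paths gives $\tau_K\uparrow\infty$ as $K\to\infty$. The
function $U_K$ is bounded and symmetric. Since $R(\bPhi_t)<K$ for
$t<\tau_K$, \eqref{eq:local} shows that $U_K$ is smooth and may be
differentiated under the expectation and the integral. By
Lemma~\ref{lem:ito},
\[
 \ee^{-\lambda t}H_n(\bPhi_t,\bu)
 +\int_0^t\ee^{-\lambda v}(\lambda-\mathcal B_n)H_n(\bPhi_v,\bu)\,\dd v
\]
is a local martingale, and by \eqref{eq:local} it is bounded up to time
$\tau_K$. Optional stopping yields
\[
 (\lambda-\mathcal B_n)U_K(\bu)
 =\E\bigl[ZH_n(\bPhi_0,\bu)\bigr]
 -\E\bigl[Z\ee^{-\lambda\tau_K}H_n(\bPhi_{\tau_K},\bu)\bigr].
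\]
Subtract the corresponding identity for $\widetilde\bPhi$. The first
terms on the right cancel by hypothesis. Since $|H_n|\leq1$,
Lemma~\ref{lem:max}(ii) gives
\[
 \lambda\|U_K-\widetilde U_K\|_\infty
 \leq\E\bigl[\ee^{-\lambda\tau_K}\bigr]
 +\widetilde\E\bigl[\ee^{-\lambda\widetilde\tau_K}\bigr]
 \xrightarrow[K\to\infty]{}0.
\]
By dominated convergence, the two sides of \eqref{eq:agree} with
$F=H_n(\cdot,\bu)$ have the same Laplace transform in $t$ at every
$\lambda\geq\lambda_n$. They are bounded and continuous in $t$, hence
equal. Since the probes determine finite measures, \eqref{eq:agree}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $0=t_0<t_1<\cdots$. We show by induction on $m$ that
$(\bPhi_{t_j})_{j\leq m}$ and $(\widetilde\bPhi_{t_j})_{j\leq m}$ have the
same law. The case $m=0$ is the hypothesis. To pass from $m$ to $m+1$,
apply Proposition~\ref{prop:propagate} with $s=t_m$, $t=t_{m+1}$ and
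\[
 Z=\prod_{j\leq m}\mathbf 1_{B_j}(\bPhi_{t_j}),\qquad
 \widetilde Z=\prod_{j\leq m}\mathbf 1_{B_j}(\widetilde\bPhi_{t_j}),
\]
for Borel sets $B_j$. As $\mathscr E$ is separable and metrisable, the
finite-dimensional distributions determine the law on
$C(\R_+;\mathscr E)$.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:propagate} also shows that every weak solution is
Markov. Take $\widetilde\bPhi=\bPhi$, $Z=\mathbf 1_A$ and
$\widetilde Z=\mathbb P(A\mid\bPhi_s)$, where $A\in\mathscr F_s$.
\end{rmk}

\section{Real-rooted polynomials and weak existence}
\label{sec:exist}

\subsection{Two classical results}

In this section $(\mathscr X,I)$ is either $(\mathscr E,\R)$ or
$(\mathscr E_+,[0,\infty))$. In the second case we assume $p\geq0$ and
$r=0$. For $\bx\in\R^n$ put $g_\bx(z)=\prod_{j=1}^n(1-x_jz)$.

\begin{thm}[Laguerre and P\'olya; see {\cite[Chapter~VIII]{Levin}}]
\label{thm:LP}
The closure of $\{g_\bx:n\geq1,\ \bx\in I^n\}$ in the space of entire
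functions is $\mathscr X$.
\end{thm}

In particular $\mathscr X$ is closed. By \eqref{eq:bounds} and Montel's
theorem the sets $\{g\in\mathscr X:R(g)\leq K\}$ are compact, so
$\mathscr X$ is locally compact.

\begin{thm}[{\cite[Theorem~4.5.4]{EK}}]
\label{thm:EK}
Let $S$ be a locally compact separable metric space, with one-point
compactification $S\cup\{\dagger\}$. Let $\mathscr D$ be a dense subspace
of $C_0(S;\R)$, and let $\mathcal G:\mathscr D\to C_0(S;\R)$ be linear.
Suppose that $\mathcal GF(x)\leq0$ whenever $F\in\mathscr D$ and
$F(x)=\sup_SF\geq0$. Then from each point of $S$ there starts a
c\`adl\`ag process $X$ in $S\cup\{\dagger\}$ such that
$F(X_t)-\int_0^t\mathcal GF(X_s)\,\dd s$ is a martingale for every
$F\in\mathscr D$. Here $F(\dagger)=\mathcal GF(\dagger)=0$.
\end{thm}

\subsection{The maximum principle on entire functions}

Write $\mathcal Q_g(z,w)=\sum_{k,l\geq1}\mathcal Q_g^{kl}z^kw^l$. A
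cylinder function is a function $F=\phi(\alpha_1,\ldots,\alpha_m)$ on
$\mathscr X$ with $\phi\in C^\infty(\R^m;\R)$. For such $F$ put
\[
 \mathcal GF(g)\defeq\sum_k\alpha_k(\mathcal Lg)\,\partial_k\phi
 +c\sum_{k,l}\mathcal Q_g^{kl}\,\partial_k\partial_l\phi,
\]
with the derivatives taken at $(\alpha_1(g),\ldots,\alpha_m(g))$. Each of
the coefficients $\alpha_k(\mathcal Lg)$ and $\mathcal Q_g^{kl}$ is a real
polynomial in finitely many $\alpha_j(g)$.

The next lemma carries Lemma~\ref{lem:max}(i) from polynomials to their
limits. Applied to $\pm\phi$ when $\phi$ represents the zero function, it
also shows that $\mathcal GF$ does not depend on the choice of $\phi$.

\begin{lem}
\label{lem:pmp}
If a cylinder function $F$ attains its maximum over $\mathscr X$ at
$g_*$, then $\mathcal GF(g_*)\leq0$.
\end{lem}

\begin{proof}
The terms of $\mathcal GF(g_*)$ containing $p$ and $r$ add up to the
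derivative at $t=0$ of $F(\ee^{-t(pz+rz^2)}g_*)$. This is nonpositive,
since $\ee^{-t(pz+rz^2)}g_*\in\mathscr X$ for $t\geq0$. We may therefore
assume that $p=r=0$.

Let $g=g_\bx$ with distinct $x_j$, and put $\xi_j(z)=x_jz/(1-x_jz)$.
Differentiating the product in $\bx$ gives
\[
 x_j\partial_jg=-\xi_jg,\qquad\partial_j^2g=0,\qquad
 x_jx_kD_{jk}g=-\xi_j\xi_kg,
\]
while differentiating it in $z$ gives
\[
 zg'=-g\sum_j\xi_j,\quad z^2g''=2g\sum_{j<k}\xi_j\xi_k,\quad
 \mathcal Q_g(z,w)=g(z)g(w)\sum_j\xi_j(z)\xi_j(w).
\]
Thus $\mathcal Lg=\mathcal A_ng$, with $\mathcal A_n$ acting on $\bx$, and
$\mathcal Q_g(z,w)=\sum_jx_j^2\,\partial_jg(z)\,\partial_jg(w)$. By the
chain rule, every cylinder function $G$ satisfies
\begin{equation}
 \label{eq:polynomials}
 (\mathcal GG)(g_\bx)=\mathcal A_n\bigl[G(g_\bx)\bigr],
\end{equation}
and this extends to all $\bx\in I^n$ by continuity.

Choose $m\geq2$ so that $\mathcal GF$ is a continuous function of
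$\alpha_1,\ldots,\alpha_m$, and let
$P=\sum_{k=1}^m(\alpha_k-\alpha_k(g_*))^4$. Since
$R(g_\bx)\geq|\bx|^2$, \eqref{eq:R} shows that $P(g_\bx)\to\infty$ as
$|\bx|\to\infty$. As $F$ is bounded above, the smooth symmetric function
$\bx\mapsto(F-P)(g_\bx)$ has a maximiser over $I^n$. Let $g_n$ be the
corresponding polynomial. Lemma~\ref{lem:max}(i) and
\eqref{eq:polynomials} give
\begin{equation}
 \label{eq:penalty}
 \mathcal GF(g_n)\leq\mathcal GP(g_n).
\end{equation}
The sets $\{g_\bx:\bx\in I^n\}$ increase with $n$ and have dense union,
so $(F-P)(g_n)$ tends to $\sup_{\mathscr X}(F-P)=F(g_*)$. Since
$F(g_n)\leq F(g_*)$, this forces $P(g_n)\to0$, that is,
$\alpha_k(g_n)\to\alpha_k(g_*)$ for $k\leq m$. Hence the left side of
\eqref{eq:penalty} tends to $\mathcal GF(g_*)$. On the right side, the
first two derivatives of the quartic tend to zero, and their coefficients
stay bounded because $R(g_n)$ does. So the right side tends to zero.
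\end{proof}

\subsection{Construction of a solution}

It remains to apply Theorem~\ref{thm:EK} and to make three standard
checks on the resulting process.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\mathscr D$ be the algebra of cylinder functions for which $\phi$
vanishes when $|\alpha_1|+|\alpha_2|$ is large. For $F\in\mathscr D$, both
$F$ and $\mathcal GF$ are continuous with compact support. The algebra
separates points and vanishes nowhere, so it is dense in
$C_0(\mathscr X;\R)$ by the Stone--Weierstrass theorem. By
Lemma~\ref{lem:pmp}, Theorem~\ref{thm:EK} provides a c\`adl\`ag process
$\bPhi$ in $\mathscr X\cup\{\dagger\}$ with $\bPhi_0=g$. We give it the
usual augmentation of its natural filtration.

\emph{Continuity.} We use the usual fourth-moment argument for diffusion
operators; compare \cite{BE}. Let $F\in\mathscr D$ and $Y_t=F(\bPhi_t)$.
For a polynomial $\pi$, the function $\pi(F)-\pi(0)$ lies in
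$\mathscr D$, and $\mathcal G$ maps it to
$\pi'(F)\mathcal GF+\pi''(F)\Gamma$, where
$\Gamma=c\sum_{k,l}\mathcal Q^{kl}\partial_k\phi\,\partial_l\phi$ is
bounded. Apply the martingale property on $[s,t]$ to
$\pi(y)=(y-Y_s)^2$ and $\pi(y)=(y-Y_s)^4$, whose coefficients are bounded
and $\mathscr F_s$-measurable. With $C$ depending only on $F$ and the
parameters, we obtain $\E(Y_t-Y_s)^2\leq C(t-s)$, and then
\[
 \E(Y_t-Y_s)^4\leq C\int_s^t\E(Y_v-Y_s)^2\,\dd v\leq C^2(t-s)^2.
\]
By Kolmogorov's criterion the c\`adl\`ag process $Y$ is almost surely
continuous. Countably many $F\in\mathscr D$ separate the points of
$\mathscr X\cup\{\dagger\}$, so $\bPhi$ is almost surely continuous.

\emph{Non-explosion.} Put $R(\dagger)=\infty$ and
$\sigma_K=\inf\{t:R(\bPhi_t)\geq K\}$ for $K>R(g)$. Multiplication by a
smooth cutoff in $(\alpha_1,\alpha_2)$ moves any cylinder function $F$
into $\mathscr D$ without changing $F$ or $\mathcal GF$ on $\{R\leq K\}$.
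Hence
\begin{equation}
 \label{eq:stopped}
 F(\bPhi_{t\wedge\sigma_K})
 -\int_0^{t\wedge\sigma_K}\mathcal GF(\bPhi_s)\,\dd s
\end{equation}
is a martingale for every cylinder function $F$. From
\[
 \alpha_1(\mathcal Lg)=\beta\alpha_1-p,\quad
 \alpha_2(\mathcal Lg)=2(\beta-c)\alpha_2-p\alpha_1-r,\quad
 \mathcal Q_g^{11}=\alpha_1^2-2\alpha_2
\]
we find $\mathcal GR=2(\beta+c)R+2p\gamma+2r\leq C'(1+R)$, where $C'$
depends only on the parameters. Taking $F=1+R$ in \eqref{eq:stopped} and
using Gronwall's inequality,
\[
 (1+K)\,\mathbb P(\sigma_K\leq t)
 \leq\E\bigl[1+R(\bPhi_{t\wedge\sigma_K})\bigr]
 \leq\ee^{C't}\bigl(1+R(g)\bigr).
\]
Thus $\sigma_K\uparrow\infty$ almost surely, and $\bPhi$ stays in
$\mathscr X$.

\emph{Identification.} Define $M_t(z)$ as in
Definition~\ref{def:solution}, and let $M^k_t$ be its coefficient of
$z^k$, so that $M^0=0$. Take $F=\alpha_k$ and $F=\alpha_k\alpha_l$ in
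\eqref{eq:stopped} and compare with the product rule. This shows that the
$M^k$ are continuous local martingales with
$[M^k,M^l]_t=2c\int_0^t\mathcal Q^{kl}_{\bPhi_s}\,\dd s$. In other words,
every Taylor coefficient of the entire functions
\[
 M_t(z)\qquad\text{and}\qquad
 M_t(z)M_t(w)-2c\int_0^t\mathcal Q_{\bPhi_s}(z,w)\,\dd s
\]
is a local martingale. Stopped at $\sigma_K\wedge K$, these functions are
bounded on compact sets by deterministic constants. By Cauchy's estimates
their coefficients are then bounded martingales, and for fixed $z,w$
their Taylor series converge uniformly in $(t,\omega)$. The stopped sums
are therefore continuous martingales, and $\bPhi$ is a weak solution.
\end{proof}

\end{document}
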